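# Ramsey's theorem for pairs does not imply the tree pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree pigeonhole principle $\mathsf{TT}^1$ states that every coloring of the full binary tree with finitely many colors has a monochromatic subset isomorphic to the full binary tree. We prove that $\mathsf{RCA}_0+\mathsf{RT}^2_2$ does not prove $\mathsf{TT}^1$, settling a problem stated by Chong, Wang and Yang. The same model refutes the pigeonhole principle for the rationals.

## 1. Introduction

### Previous results

Chubb, Hirst and McNicholl [1] introduced $\mathsf{TT}^1$. Over $\mathsf{RCA}_0$, it follows from $\mathsf I\Sigma^0_2$ and implies $\mathsf B\Sigma^0_2$. The following results describe its strength.

- Corduan, Groszek and Mileti [5] showed that an extension of $\mathsf{RCA}_0$ by $\Pi^1_1$ axioms proves $\mathsf{TT}^1$ only if it proves $\mathsf I\Sigma^0_2$. In particular, $\mathsf B\Sigma^0_2$ does not imply $\mathsf{TT}^1$.
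- Frittaion and Patey [6] proved the analogous result for $(\eta)^1_{<\infty}$, the statement that every finite coloring of $\mathbb Q$ has a densely ordered monochromatic set.
- Neither $\mathsf{TT}^1$ [2] nor Ramsey's theorem for pairs and two colors, $\mathsf{RT}^2_2$ [3], implies $\mathsf I\Sigma^0_2$.
- Both principles are now known to be $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. This is due to Patey [10] for $\mathsf{TT}^1$ and to Hwang for $\mathsf{RT}^2_2$, as reported in [10].
- Patey [9] showed that $\mathsf{WKL}_0+\mathsf{RT}^2_2$ does not prove the tree theorem for *pairs*.

Whether $\mathsf{RT}^2_2$ implies $\mathsf{TT}^1$ has remained open; see Chong, Wang and Yang [4, §1]. The two usual methods of separation do not apply. Every $\omega$-model of $\mathsf{RCA}_0$ satisfies $\mathsf{TT}^1$, and the two principles have the same $\Pi^1_1$ consequences.

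### New results

An *antichain* is a set of pairwise incomparable binary strings. Call a set $W$ of strings *wide* if, for every $\tau\in W\cup\{\langle\rangle\}$ and every $t$, it contains an antichain of $t$ extensions of $\tau$.

**Theorem 1.** There are a countable model $(M,\mathcal S)$ of $\mathsf{RCA}_0+\mathsf{RT}^2_2$, a number $k\in M$, and a coloring $c:2^{<M}\to k$ in $\mathcal S$ such that the following holds in $(M,\mathcal S)$:

> For every wide $\Sigma^0_1$-definable set $W$ and every color $\kappa<k$, some $\tau\in W$ has only finitely many extensions of color $\kappa$.

Moreover, $M$ satisfies every true sentence of first-order arithmetic.

**Corollary 2.** $\mathsf{RCA}_0+\mathsf{RT}^2_2$ proves neither $\mathsf{TT}^1$ nor $(\eta)^1_{<\infty}$, even together with all true first-order sentences.

### Method and credits

The starting point is Le Houérou and Patey's separation of $\mathsf{ADS}$ from bounded Ramsey's theorem [7]. They superimpose diagonalizations along a cut, each defeating a whole block of indices at bounded cost. The diagonalization survives forcing because the possible outcomes for a block have short descriptions, so one can demand more witnesses than there are outcomes.

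Their invariant, block immunity, cannot survive $\mathsf{RT}^2_2$, which implies bounded Ramsey's theorem. We keep their counting strategy but count the prefixes of length $\ell$ of the witnesses. Lemma 6 bounds this number independently of both $\ell$ and the number of witnesses demanded, for every finite iteration of $\mathsf{RT}^2_2$.

Several other ideas are borrowed.

- Forbidding colors above incomparable nodes comes from [5].
- Two-sided conditions come from Seetapun's argument [12].
- Effectively closed classes of partitions and constant-size traces come from Liu [8].
- The backward selection in Claim C is a finite grouping argument in the style of [11].
- Building a model by $\Sigma_1$ reflection follows the approach of Chong, Slaman and Yang; see [3].

Bounding the number of revisions in Lemma 6 is related to the problem solved by Hwang. I have not seen that proof and claim no priority for this aspect. No conservation theorem is used below.

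## 2. Preliminaries

Sections 2–5 take place in the standard natural numbers.

An *oracle* is a finite sequence of sets, with functions identified with their graphs. We write $Y^\frown G$ for $Y$ with $G$ appended. Queries to missing components are answered negatively.

Let $\Phi_e^Y$ be the $e$-th partial $Y$-computable function. Let $W_e^Y$ be the $e$-th $Y$-c.e. set of strings, and $W^Y_{e,z}$ the part enumerated by time $z$. By time $z$, a machine has queried only numbers below $z$ and written only strings of length below $z$.

To avoid partial colorings, let $\mu_e^Y(y)$ be the largest $m\le y$ such that $\Phi_e^Y(u,v)$ halts by time $y$ with value $0$ or $1$ for all $u<v\le m$. This function is nondecreasing. For $x<y$, put

$$
f_e^Y(x,y)=
\begin{cases}
\Phi_e^Y(\mu_e^Y(x),\mu_e^Y(y))&\text{if }\mu_e^Y(x)<\mu_e^Y(y),\\
0&\text{otherwise.}
\end{cases}
$$

The colorings $f_e^Y$ are total and uniformly computable from $Y$.

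**Lemma 3.** Any $s$ finite antichains, each with at least $s$ elements, have pairwise incomparable representatives.

*Proof.* Take a longest string $\tau$ in their union, and let it represent one antichain containing it. Each other antichain has at most one string comparable with $\tau$. Delete these strings and use induction. ∎

For distinct $u,v\in\{0,\dots,B-1\}^P$, let $\Delta(u,v)<P$ be the first coordinate at which they differ.

**Lemma 4.** For every map $\alpha:\{0,\dots,B-1\}^P\to P$, there are $\pi<P$ and a set $J$ of size $B$ such that $\alpha$ has constant value $\pi$ on $J$ and $\Delta(u,v)=\pi$ for all distinct $u,v\in J$.

*Proof.* Suppose not. For each $\pi\le P$, we find a sequence $\rho$ of length $\pi$ on whose extensions $\alpha$ takes no value below $\pi$. Start with the empty sequence.

Given $\rho$ of length $\pi<P$, suppose each $\rho^\frown t$, for $t<B$, has an extension of value $\pi$. These extensions would form the required set $J$. So some $\rho^\frown t$ has none, and we continue with it. At length $P$ we have a contradiction. ∎

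A finite family $\mathcal Z$ of nonempty finite sets is *$m$-large* if every $m$-coloring of $\bigcup\mathcal Z$ is constant on some member of $\mathcal Z$. This property is decidable.

**Lemma 5.** If an $m^C$-large family is the union of at most $C$ subfamilies, then one of them is $m$-large.

*Proof.* Otherwise, take the product of colorings witnessing that the subfamilies are not $m$-large. ∎

## 3. Conditions and proposals

### Conditions

A condition is a finite object describing possible initial segments of several successive homogeneous sets.

A *condition of height $0$* is a $\Pi^0_1$ statement $\theta$ about an oracle. It is *valid over $Y$* if $\theta(Y)$ holds.

A *condition of height $n+1$* consists of a $\Pi^0_1$ statement $\theta$, a *modulus* $d\ge1$, a *threshold* $w$, and a finite list of *parts*

$$
(e_\pi,F_{\pi,0},q_{\pi,0},F_{\pi,1},q_{\pi,1})\qquad(\pi<P).
$$

Here $e_\pi<d$ is the *index* of the part. For each *side* $\varepsilon<2$, the *stem* $F_{\pi,\varepsilon}$ is a subset of $[0,w)$, and $q_{\pi,\varepsilon}$ is a condition of height $n$. The list may be empty or have repetitions. Different entries count as different parts.

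When discussing part $\pi$ over $Y$, "$\varepsilon$-homogeneous" refers to $f^Y_{e_\pi}$. A set $R$ is *admissible for $\pi$ over $Y$* if it is empty, or if the following hold for both $\varepsilon<2$:

1. Every element of $R$ is congruent to $e_\pi$ modulo $d$.
2. $F_{\pi,\varepsilon}\cup\{y\}$ is $\varepsilon$-homogeneous for every $y\in R$.
3. Whenever $E\subseteq R$ is finite and $F_{\pi,\varepsilon}\cup E$ is $\varepsilon$-homogeneous, $q_{\pi,\varepsilon}$ is valid over $Y^\frown(F_{\pi,\varepsilon}\cup E)$.

The condition is *valid over $Y$* if $\theta(Y)$ holds and $[w,\infty)$ has a partition $(R_\pi)_{\pi<P}$ with each $R_\pi$ admissible for $\pi$.

A set is admissible exactly when all its finite subsets are. By König's lemma, the required partition therefore exists exactly when one exists on every $[w,z)$. Induction on height now shows that validity, and admissibility of a finite set, are uniformly $\Pi^0_1$ in $Y$.

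We regard a condition as a tree. A path from the root alternately chooses a part and a side, and ends at a *leaf*, an occurrence of a condition of height $0$.

### Proposals

Let $A$ be a nonempty finite set of pairs $a=(e,\kappa)$, called *requirements*. A *marking* $\sigma$ of $q$ assigns a string $\sigma(\lambda,a)$ to each leaf $\lambda$ and each $a\in A$. It restricts to a marking of every subcondition.

A *proposal for $(q,\sigma)$* specifies a new condition of the same height, called its *output*. For some pairs $(\lambda,a)$ in the output, it also specifies a finite set of strings, called an *offer*. The definition is recursive.

**Height $0$.** For each $a=(e,\kappa)\in A$, the proposal chooses one of the following clauses about the oracle $X$.

- A *dead clause* says, for a specified $z$, that $W_e^X$ contains no antichain of $z$ extensions of $\sigma(a)$. There is then no offer for $a$.
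- A *live clause* says that $D\subseteq W^X_{e,z}$, for a specified $z$ and a specified finite set $D$ of extensions of $\sigma(a)$. The offer for $a$ is a subset of $D$.

The output is the conjunction of $\theta$ and these clauses.

**Positive height.** The output has the same $\theta$ and $d$, and a threshold $w'\ge w$. Each new part has a *parent* $\pi$ in $q$ and an *active side* $\varepsilon$.

- Its index, and its stem and subcondition on side $1-\varepsilon$, are copied from $\pi$.
- Its stem on side $\varepsilon$ is $F_{\pi,\varepsilon}\cup E$, where $\varnothing\ne E\subseteq[w,w')$.
- Its subcondition on side $\varepsilon$ is the output of a proposal for $(q_{\pi,\varepsilon},\sigma)$.

The offers are those of these subproposals.

Every part and leaf of the output thus has a parent in $q$, where the parent of a copy is its original. A leaf is *active* if its path uses only active sides. Only active leaves have offers.

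Two offers are *apart* if every string in one is incomparable with every string in the other. A proposal of height $0$ is *separated* if its offers for different requirements are apart. A proposal of positive height is *separated* if its subproposals are separated and offers belonging to top-level parts with different parents are apart. Shrinking offers preserves being a separated proposal.

An *$(\ell,T,N)$-proposal* is a separated proposal such that:

- each offer is an antichain of at least $T$ strings, all of length at least $\ell$;
- the strings in all the offers together have at most $N$ distinct prefixes of length $\ell$.

## 4. The counting lemma

**Lemma 6.** There are a computable function $N(q,A)\ge1$ and an oracle algorithm $\Gamma$ with the following properties. On input $(q,\sigma,\ell,T)$, where $T\ge1$, and with any oracle $Y$:

1. $\Gamma$ prints at least one and at most $N(q,A)$ proposals for $(q,\sigma)$. Each is an $(\ell,T,N(q,A))$-proposal.
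2. The first is printed without consulting $Y$ and has no offers.
3. If $q$ is valid over $Y$, then so is the output of the last proposal printed.

The algorithm need not halt. We start its clock after the first proposal, which therefore counts as printed at time $0$. It is essential that $N(q,A)$ depends on neither $\ell$ nor $T$.

*Proof.* We define $N$ and $\Gamma$ by recursion on height.

### Height zero

Put $N(q,A)=|A|+1$, $t=|A|T$ and $z^*=2^{\ell+1}t$. For each $a=(e,\kappa)$, search $W_e^Y$ for an antichain of $z^*$ extensions of $\sigma(a)$.

Fewer than $2^\ell$ strings have length below $\ell$. So, if the search succeeds, we can select $t$ strings in the antichain with a common prefix of length $\ell$. Call this set $D_a$.

Print a proposal at the start and whenever another search succeeds. Requirements whose search has not yet succeeded get the dead clause with bound $z^*$. The others get the live clause for $D_a$, with a time by which $D_a$ has appeared. Apply Lemma 3 to $T$ copies of each $D_a$. This gives offers of size $T$ that are pairwise apart.

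There are at most $|A|$ prefixes of length $\ell$, and all the clauses added by the last proposal are true of $Y$. This proves the base case.

### Positive height: parameters

Let $q$ have $P$ parts. If $P=0$, it is never valid. In that case, put $N(q,A)=1$ and print a proposal with no parts.

Assume $P\ge1$. Let $N'=\max_{\pi,\varepsilon}N(q_{\pi,\varepsilon},A)$. Let $B$ be least such that every 2-coloring of the pairs from a $B$-element set has a homogeneous set of size $N'+1$. Put

$$
L=B^P,\qquad K=2P\cdot2^L,\qquad N=N(q,A)=KN'.
$$

Identify $\{0,\dots,B-1\}^P$, in lexicographic order, with $\{0,\dots,L-1\}$. For $\pi\le P$, let $i[\pi]$ be the least index agreeing with $i$ in its first $\pi$ coordinates. For $\pi<P$, put

$$
I(i,\pi)=\{j<i:\Delta(j,i)=\pi\}=\bigl[i[\pi],\,i[\pi+1]\bigr).
$$

These intervals occur in increasing order of $\pi$, and $j[\pi]=i[\pi]$ for $j\in I(i,\pi)$.

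The algorithm runs through phases $i=0,\dots,L-1$, printing one proposal in each phase it reaches. It starts with $w_0=\max(w,\ell)$. If phase $i$ ends, it produces a number $w_{i+1}>w_i$ and a family $\mathcal Z_i$ of nonempty subsets of $[w_i,w_{i+1})$. Once $w_i$ is known, define

$$
C_i=\bigl(2^{2^{w_i}}+1\bigr)^{2^{w_i}},
\qquad
m_i=(P2^L)^{C_i^K}.
$$

For $x<y$, write $f(x,y)=f^Y_{y\bmod d}(x,y)$. If $y$ lies in a set admissible for $\pi$, this equals $f^Y_{e_\pi}(x,y)$.

### Routes and items

A *route* is a triple $(\pi,\varepsilon,J)$, where $\pi<P$, $\varepsilon<2$, and $J=\{j_1<\dots<j_s\}$ is a nonempty set of indices on which $j[\pi]$ is constant. There are at most $K$ routes. The *level* of the route is $\ell'=w_{j_1[\pi]}$, so $\ell\le\ell'\le w_{j_1}$.

Given a route and a finite set $E$, let $\Gamma[E]$ denote the run of $\Gamma$ on input

$$
(q_{\pi,\varepsilon},\sigma,\ell',T+N)
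$$

with oracle $Y^\frown(F_{\pi,\varepsilon}\cup E)$.

For a tuple $(Z_j)_{j\in J}\in\prod_{j\in J}\mathcal Z_j$, attempt the following recursion. Set $E_1=\{\min Z_{j_1}\}$. For $t<s$, set $E_{t+1}=E_t\cup E'$, where $E'$ is the subset of $Z_{j_{t+1}}$ with least code such that:

- $F_{\pi,\varepsilon}\cup E_t\cup E'$ is $\varepsilon$-homogeneous;
- $\Gamma[E_t\cup E']$ prints more proposals by time $w_{j_{t+1}+1}$ than $\Gamma[E_t]$ prints by time $w_{j_t+1}$.

If $E_s$ is defined, we call the route together with the tuple an *item*. An item has the following data.

- Its *parent* is $\pi$, and its *extension* is $E=E_s$.
- Its *count* is the number of proposals printed by $\Gamma[E]$ by time $w_{j_s+1}$.
- Its *proposal* is the last of these.
- Its *trace* is the set of prefixes of length $\ell'$ of the strings offered by that proposal.

All this is computable from $Y$. By induction, each count lies between $1$ and $N'$, and each trace has size at most $N'$.

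At the start of phase $i$, we maintain the following invariant.

> **(U)** For each route with $\max J<i$, all items obtained from the current families have the same trace.

### Phase $i$

**Print.** Let $\mathcal E_i$ consist of the items obtained from the current families along routes $(\pi,\varepsilon,J)$ with $J\subseteq I(i,\pi)$.

Form a proposal with threshold $w_i$. For each item, include $m_i2^{w_i}$ copies of the part with parent $\pi$, active side $\varepsilon$, new stem $F_{\pi,\varepsilon}\cup E$, and the item's proposal as subproposal.

From each offer of an item with parent $\pi$, delete every string comparable with a member of the trace of an item in $\mathcal E_i$ with parent greater than $\pi$. Print the resulting proposal $S_i$.

**Wait.** A finite set $Z\subseteq[w_i,z)$ *spoils* an item *by time $z$* if at least one of the following holds, where $E$ is the item's extension:

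- **(a)** $f^Y_{e_\pi}(x,y)\ne\varepsilon$ for some $x\in E$ and $y\in Z$.
- **(b)** A fixed semidecision procedure shows by time $z$ that $E\cup Z$ is not admissible for the original part $\pi$.
- **(c)** For some $E'\subseteq Z$, the set $F_{\pi,\varepsilon}\cup E\cup E'$ is $\varepsilon$-homogeneous, and the number of proposals printed by $\Gamma[E\cup E']$ by time $z$ exceeds the item's count.

A *$z$-piece* is a nonempty $Z\subseteq[w_i,z)$ that spoils every item in $\mathcal E_i$ by time $z$ and on which $f(x,\cdot)$ is constant for each $x<w_i$.

Search for $z>w_i$ such that the family of $z$-pieces is $m_i$-large. If one is found, set $w_{i+1}=z$ and let $\mathcal Z_i$ be this family.

**Shrink.** Treat the routes with $\max J=i$ one at a time. Map each tuple in $\prod_{j\in J}\mathcal Z_j$ to the trace of its item, or to $\bot$ if it gives no item. For each $j\in J$, this map has at most $2^{2^{w_j}}+1$ possible values, because the level is at most $w_j$.

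Go through $J$ in decreasing order. On reaching $j$, suppose the map no longer depends on coordinates above $j$. Each $Z\in\mathcal Z_j$ then induces a function of the earlier coordinates. There are at most $2^{w_j}$ tuples of earlier coordinates, since such a tuple is determined by its union. Hence there are at most $C_j$ induced functions.

Using Lemma 5, replace $\mathcal Z_j$ by a subfamily inducing a single function. If it was $(P2^L)^{C_j^u}$-large, choose the subfamily to be $(P2^L)^{C_j^{u-1}}$-large.

At the end the map is constant, which establishes (U). Each family is shrunk at most once per route, hence at most $K$ times in the whole run. Thus every $\mathcal Z_j$ remains $P2^L$-large.

### Verification

At most $L\le N$ proposals are printed. The first has no parts and does not depend on $Y$. Three claims finish the proof.

**Claim A.** Each $S_i$ is an $(\ell,T,N)$-proposal.

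By (U), the traces of all items in $\mathcal E_i$ contain at most $KN'=N$ strings in total. Every level is at least $\ell$. This gives the required lengths and the bound on prefixes.

Suppose $\pi<\pi'$. A string offered by an item with parent $\pi$ has length less than

$$
w_{j_s+1}\le w_{i[\pi+1]}\le w_{i[\pi']}.
$$

Every string in the trace of an item with parent $\pi'$ has length exactly $w_{i[\pi']}$. Such a string is therefore comparable with at most one member of each offer with parent $\pi$.

Each offer initially has at least $T+N$ members, so at least $T$ remain. They are incomparable with all trace strings of items with larger parent, hence with all strings offered by those items. The subproposals are separated by induction. This proves Claim A.

**Claim B.** If $\theta(Y)$ holds and the search in phase $i$ never ends, then the output of $S_i$ is valid over $Y$.

A $z$-piece is also a $z'$-piece for every $z'\ge z$. By König's lemma, there is an $m_i$-coloring of $[w_i,\infty)$ with no monochromatic $z$-piece for any $z$. Refine it by the values $(f(x,y))_{x<w_i}$, obtaining at most $m_i2^{w_i}$ classes.

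Let $R$ be a nonempty class. Some item in $\mathcal E_i$ has all three of these properties:

- $f^Y_{e_\pi}(x,y)=\varepsilon$ for all $x\in E$ and $y\in R$;
- $E\cup R$ is admissible for $\pi$;
- for every finite $E'\subseteq R$ with $F_{\pi,\varepsilon}\cup E\cup E'$ $\varepsilon$-homogeneous, the total number of proposals printed by $\Gamma[E\cup E']$ is at most the item's count.

Otherwise, one nonempty finite subset of $R$ would contain witnesses against all the finitely many items. It would be a $z$-piece for large $z$.

We check that $R$ is admissible for the new part given by this item. The congruence condition and the conditions on side $1-\varepsilon$ are inherited from $\pi$.

The set $F_{\pi,\varepsilon}\cup E$ is $\varepsilon$-homogeneous. This follows from admissibility if $s=1$, and from the construction if $s>1$. The first two properties then give condition 2 on side $\varepsilon$.

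For condition 3, let $E'\subseteq R$ be finite with $F_{\pi,\varepsilon}\cup E\cup E'$ $\varepsilon$-homogeneous. Since $\min R\ge w_i\ge w_{j_s+1}$, the runs $\Gamma[E\cup E']$ and $\Gamma[E]$ agree up to time $w_{j_s+1}$. By the third property, the item's proposal is the last one printed by $\Gamma[E\cup E']$. By the second, $q_{\pi,\varepsilon}$ is valid over the oracle of that run. The induction hypothesis shows that the output of the item's proposal is valid over this oracle.

There are enough copies of each new part to give every class its own copy. Assign the empty set to unused copies. This proves Claim B.

**Claim C.** If $q$ is valid over $Y$, then some search never ends.

Suppose all $L$ phases end. Fix a partition $(R_\pi)_{\pi<P}$ witnessing validity. We choose $Z_j$ from the final family $\mathcal Z_j$, in decreasing order of $j$.

Color $x\in[w_j,w_{j+1})$ by the $\pi$ with $x\in R_\pi$, together with the values $f(x,\min Z_i)$ for $j<i<L$. This uses at most $P2^L$ colors, so we can choose $Z_j$ monochromatic.

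Each $Z_j$ now lies in a single $R_{\alpha(j)}$. Since each $Z_i$ is a piece, $f$ is constant on $Z_j\times Z_i$ whenever $j<i$. By Lemma 4 and the choice of $B$, there are $\pi$, $\varepsilon$ and indices $j_1<\dots<j_{N'+1}$ such that every $Z_{j_t}$ lies in $R_\pi$ and, for $t<u$,

$$
\Delta(j_t,j_u)=\pi,
\qquad
f=\varepsilon\ \text{ on }Z_{j_t}\times Z_{j_u}.
$$

We show by induction that $(Z_{j_1},\dots,Z_{j_t})$ gives an item of count at least $t$ along the route $(\pi,\varepsilon,\{j_1,\dots,j_t\})$. All these routes have the same level, and the case $t=1$ is immediate.

Suppose the assertion holds for some $t\le N'$. The families only shrink, and $j_1,\dots,j_t\in I(j_{t+1},\pi)$. So the item belongs to $\mathcal E_{j_{t+1}}$, and $Z_{j_{t+1}}$ spoils it by time $w_{j_{t+1}+1}$.

Alternative (a) is excluded by the choice of $\varepsilon$. Alternative (b) is excluded because $E_t\cup Z_{j_{t+1}}\subseteq R_\pi$. Hence (c) holds, which says that $E_{t+1}$ is defined and the count increases.

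We obtain an item of count at least $N'+1$, a contradiction. This proves Claim C and Lemma 6. ∎

## 5. Constructing the coloring

Fix an increasing function $\Omega$ with $\Omega(x)>x$ that eventually dominates every arithmetical function. For each $\nu\in\omega$, we carry out a construction with $\nu$ stages. Put

$$
r_n=(n+1)2^n,\qquad k=1+\sum_{n<\nu}2^{r_n},\qquad b_0=k+1.
$$

A *ban* $(\tau,\kappa,h)$ forbids color $\kappa$ at all extensions of $\tau$ of length at least $h$. We maintain finitely many bans and a finite partial $k$-coloring $\gamma$ obeying them. Let $\mathcal C$ be the set of total $k$-colorings extending $\gamma$ and obeying the bans.

Stage $n$ will ban at most $2^{r_n}$ new colors at any string. Thus $\mathcal C$ is always nonempty.

We also maintain a condition $q$ that is valid over the oracle $(c)$ for every $c\in\mathcal C$. During stage $n$ it has height $n$. Initially, $q$ is a trivially true statement $\top$, there are no bans, and $\gamma$ is empty.

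### The rounds of stage $n$

Take $A=\{(e,\kappa):e<b_n,\ \kappa<k\}$ and set all marks to the empty string. Repeat the following round $r_n$ times.

Run $\Gamma$ on $(q,\sigma,0,1)$. Choose $c^*\in\mathcal C$ for which it prints the greatest number of proposals. Extend $\gamma$ to a finite part of $c^*$ that answers all queries made up to the last of these proposals.

By maximality, every coloring in the new $\mathcal C$ gives exactly the same list of proposals. Replace $q$ by the output of the last one. By Lemma 6, it is valid over $(c)$ for every $c\in\mathcal C$.

If a pair $(\lambda,a)$ has an offer, choose a member as its new mark, and say that the pair *moves* in this round. Otherwise, it inherits the mark of its parent.

After the last round, let the *schedule* of $(\lambda,a)$ be the set of rounds of this stage in which its ancestor moved. Here a pair counts as its own ancestor.

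**Lemma 7.** If $a\ne a'$ and the schedules of $(\lambda,a)$ and $(\lambda',a')$ have at least $n+1$ rounds in common, then their final marks are incomparable.

*Proof.* In each condition of the stage, consider the ancestors of $\lambda$ and $\lambda'$. Let $\delta$ be the number of parts common to their paths from the root, so $0\le\delta\le n$.

A common part has a parent common to the preceding two paths. Thus $\delta$ never increases, and it stays unchanged in one of the $n+1$ common rounds. In that round both leaves are active.

If $\delta=n$, they are the same leaf, and the offers for $a$ and $a'$ are apart. If $\delta<n$, the paths enter the same subproposal after their $\delta$ common parts and then choose different parts. These parts have different parents, since otherwise $\delta$ would have decreased. Again the offers are apart.

The two marks are therefore incomparable after this round. All later marks extend them. ∎

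### The end of stage $n$

Choose $h$ greater than the length of every string in the domain of $\gamma$. For each pair $(\lambda,a)$ with $a=(e,\kappa)$ whose schedule has at least $n+1$ elements, add the ban

$$
(\sigma(\lambda,a),\kappa,h).
$$

By Lemma 7, two new bans with the same schedule that apply to the same string forbid the same color. There are at most $2^{r_n}$ schedules. Hence at most $2^{r_n}$ new colors are banned at each string, as promised. Adding bans only shrinks $\mathcal C$, so validity is preserved.

Choose $b_{n+1}>\Omega(b_n)$ larger than $h$, all numbers in the conditions and markings used so far, and the codes of all strings occurring in them.

Finally, raise every threshold in $q$ to $b_{n+1}$. Replace each leaf $\theta$ by the condition of height $1$ with statement $\theta$, modulus and threshold $b_{n+1}$, and parts

$$
(e,\varnothing,\top,\varnothing,\top)\qquad(e<b_{n+1}).
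$$

This condition is valid wherever $\theta$ holds, as witnessed by the residue classes. By induction on height, neither this replacement nor the raising of thresholds destroys validity. This completes stage $n$.

After $\nu$ stages, call the resulting condition $q^*$ and choose any $c\in\mathcal C$.

## 6. Proof of Theorem 1

Let $\mathcal N$ be a countable nonstandard model of the complete theory of the two-sorted structure $(\omega,\mathcal P(\omega),+,\times,<,\in,\Omega)$. The construction of Section 5 exists for every $\nu$, so it exists in $\mathcal N$ for some nonstandard $\nu$. Fix one, and let

$$
M=\{x\in\mathcal N:x<b_n\text{ for some standard }n\}.
$$

This initial segment contains $k$ and is closed under $\Omega$. It is therefore closed under every standard arithmetical function. By the Tarski–Vaught test, it is an elementary substructure of the first-order part of $\mathcal N$. In particular, it satisfies true first-order arithmetic.

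Since $M$ is countable and the $b_n$ are increasing and cofinal in it, we can choose externally a sequence $e_n<b_{n+1}$, for $n\in\omega$, that lists each element of $M$ infinitely often.

### Selecting the homogeneous sets

For each standard binary string $s$, we define a subcondition $q_s$ of $q^*$ at depth $|s|$ and an oracle $Y_s$ over which it is valid in $\mathcal N$. Start with $q_{\langle\rangle}=q^*$ and $Y_{\langle\rangle}=(c)$.

Suppose $|s|=n$. The modulus of $q_s$ is $b_{n+1}$. In a partition witnessing validity, some class contains a number congruent to $e_n$. Let $\pi_s$ be the corresponding part, whose index must be $e_n$.

For $\varepsilon<2$, let $G_{s\varepsilon}$ and $q_{s\varepsilon}$ be the stem and subcondition of $\pi_s$ on side $\varepsilon$. Put $Y_{s\varepsilon}=Y_s{}^\frown G_{s\varepsilon}$. Since $\pi_s$ has a nonempty admissible set, $G_{s\varepsilon}$ is $\varepsilon$-homogeneous for $f_{e_n}^{Y_s}$, and $q_{s\varepsilon}$ is valid over $Y_{s\varepsilon}$.

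**Lemma 8.** For each standard $n$, there is $s_n\in2^n$ with the following properties, where $X=Y_{s_n}$ and $z=b_{n+1}$.

1. For $1\le m\le n$, the set $G_{s_n\restriction m}$ meets $[b_n,b_{n+1})$.
2. For each $e<b_n$ and $\kappa<k$, one of the following holds in $\mathcal N$:
   - **(D)** For some $\tau\in W^X_{e,z}\cup\{\langle\rangle\}$, the set $W_e^X$ contains no antichain of $z$ extensions of $\tau$.
   - **(B)** Some $\tau\in W^X_{e,z}$ has no extension of length at least $z$ and color $\kappa$.

*Proof.* Consider a round of stage $n$. Each $q_s$ with $|s|=n$ has an ancestor that is a leaf of this round's output.

Exactly one $s$ gives an active leaf. Its first bit is the active side of the ancestor of $\pi_{\langle\rangle}$, its next bit is the active side of the ancestor of $\pi_{s\restriction1}$, and so on. There are $(n+1)2^n$ rounds, so some $s_n$ gives an active leaf in at least $n+1$ of them.

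In any such round, every stem along this path receives an element of $[b_n,b_{n+1})$. This proves (1).

The statement attached to $q_{s_n}$ contains all clauses added at its ancestors in these rounds, and it is true of $X$. Fix $a=(e,\kappa)$. Throughout the stage, the mark for $a$ at these ancestors is either empty or covered by a live clause. It therefore belongs to $W^X_{e,z}\cup\{\langle\rangle\}$.

If a dead clause for $a$ was added in one of these rounds, then (D) holds. Otherwise, the pair moved in at least $n+1$ rounds. Its final mark lies in $W^X_{e,z}$ and received a ban, giving (B). ∎

By König's lemma, applied externally, there is $p\in2^\omega$ each of whose initial segments is extended by infinitely many $s_n$. Write $Y_m=Y_{p\restriction m}$ and, for $m\ge1$, $G_m=G_{p\restriction m}$. By Lemma 8(1), every $G_m\cap M$ is unbounded in $M$.

Let $\mathcal S$ consist of the subsets of $M$ that are $\Delta^0_1$-definable in $M$ from number parameters and finitely many of

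$$
c\cap M,\quad G_1\cap M,\quad G_2\cap M,\quad\dots.
$$

### Reflection and the base theory

**Lemma 9.** A $\Sigma^0_1$ formula with number parameters in $M$ and set parameters from some $Y_m$ has the same truth value in $\mathcal N$ as in $M$, where its set parameters are restricted to $M$.

*Proof.* Bounded formulas are absolute. It therefore suffices to show that, if $\psi$ is bounded and $\mathcal N\models\exists x\,\psi(x)$, then there is a witness in $M$.

Consider the machine that searches for the least witness $x$, waits $x$ further steps, and then enumerates all strings. It queries only the components present in $Y_m$. Its index $e$ is a primitive recursive function of the number parameters, so $e\in M$.

Choose $n$ such that $b_n>e$ and $s_n$ extends $p\restriction m$. Apply Lemma 8(2) to $e$ and any color. Alternative (D) is impossible, because $W_e^X$ contains all strings. Alternative (B) shows that the machine has enumerated a string by time $b_{n+1}$. Thus $x\le b_{n+1}$. ∎

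Consequently, $M$ satisfies $\Sigma^0_1$-induction with these set parameters. A failure at $u\in M$ would, by Lemma 9, give a failure of induction up to $u$ in $\mathcal N$.

We now use a standard fact [13, proof of Lemma IX.1.8]. Over a structure satisfying the basic arithmetic axioms and $\Sigma^0_1$-induction, the $\Delta^0_1$-definable sets form a model of $\mathsf{RCA}_0$. Moreover, each $\Sigma^0_1$ formula over that model is equivalent to one using only the original set parameters. Hence $(M,\mathcal S)\models\mathsf{RCA}_0$.

### Ramsey's theorem holds

Let $g:[M]^2\to2$ belong to $\mathcal S$. Its graph has a $\Sigma^0_1$ definition from some $Y_m$. Let $e\in M$ index the machine that searches for a value in $\{0,1\}$ and a witness to this definition. By Lemma 9, for every standard $n\ge m$,

$$
\mathcal N\models\Phi_e^{Y_n}(u,v)=g(u,v)
\qquad(u<v\text{ in }M).
$$

Choose $n\ge m$ with $e_n=e$, and write $\mu=\mu_e^{Y_n}$. For each $u\in M$, collection in $\mathcal N$ gives some $y$ with $\mu(y)\ge u$. By Lemma 9, there is such a $y$ in $M$.

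The function $\mu$ is nondecreasing, it satisfies $\mu(y)\le y$, and $G_{n+1}\cap M$ is unbounded in $M$. Therefore

$$
H=\mu[G_{n+1}]\cap M
$$

is unbounded in $M$. It is homogeneous for $g$, because $G_{n+1}$ is homogeneous for $f_e^{Y_n}$.

By Lemma 9, $H$ is $\Sigma^0_1$-definable in $(M,\mathcal S)$. In $\mathsf{RCA}_0$, every unbounded $\Sigma^0_1$-definable set has an infinite subset that exists as a set. Thus $\mathcal S$ contains an infinite homogeneous set for $g$.

### The coloring has the required property

Let $W$ be wide and $\Sigma^0_1$-definable in $(M,\mathcal S)$, and let $\kappa<k$. By Lemma 9, there are a standard $m$ and an index $e\in M$ such that $W=W_e^{Y_m}\cap M$, where the machine queries only the components of $Y_m$.

Choose $n$ such that $b_n>e$ and $s_n$ extends $p\restriction m$, and apply Lemma 8(2). The number $z=b_{n+1}$ and all members of $W^X_{e,z}$ belong to $M$. An antichain of size $z$ coded in $M$ is also one in $\mathcal N$. So (D) would contradict the wideness of $W$.

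Hence (B) holds: some $\tau\in W$ has no extension of color $\kappa$ and length at least $z$. The coloring $c\cap M$ therefore satisfies Theorem 1. ∎

## 7. Proof of Corollary 2

Work in the model of Theorem 1.

**The tree.** A set $H$ isomorphic to the full binary tree is wide, and each of its members has infinitely many extensions in $H$. By Theorem 1, it cannot be monochromatic for $c$. Thus $\mathsf{TT}^1$ fails.

**The rationals.** Order the binary strings by

$$
\tau0\rho<\tau<\tau1\rho'.
$$

This is a presentation of $\mathbb Q$ in which the set of extensions of each string is convex. Suppose $H$ is monochromatic, densely ordered, and has at least two points. Put

$$
W=\{\tau:\text{at least two members of }H\text{ extend }\tau\}.
$$

This set is $\Sigma^0_1$-definable and contains $\langle\rangle$. By density and convexity, each $\tau\in W$ has infinitely many extensions in $H$. To contradict Theorem 1, it remains to show that $W$ is wide.

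Given $\tau\in W$ and $t$, choose $x_0<\dots<x_t$ in $H$, all extending $\tau$. Let $\ell$ exceed their lengths. Each interval $(x_j,x_{j+1})$ contains infinitely many members of $H$, so two of them have a common prefix $\tau_j$ of length $\ell$.

The set of extensions of $\tau_j$ is convex, meets this interval, and contains neither endpoint. It therefore lies inside the interval. Hence the $\tau_j$ are distinct extensions of $\tau$ of the same length, and they form an antichain of size $t$ in $W$. Thus $(\eta)^1_{<\infty}$ fails. ∎

It follows that $\mathsf{RT}^2_2$ also does not imply the Ordered Variable Word theorem with arbitrarily many colors, since that theorem implies $\mathsf{TT}^1$ [10]. The construction does not provide weak König's lemma, and it leaves open whether $\mathsf{WKL}_0+\mathsf{RT}^2_2$ proves $\mathsf{TT}^1$.
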